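\documentclass[11pt]{article}
\usepackage{amsmath}
\newcommand{\R}{{\cal R}}
\newcommand{\msbar}{\overline{\rm MS}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf The non-universality of $\gamma^*$ \\[3mm]
and a second effective exponent $\omega(Q)$}

\vspace{12mm}
{\bf Abstract:}
\end{center}

\begin{quote}
The exponent in $\R^*-\R\propto Q^{\gamma^*}$ is usually taken to be the same for every
perturbative physical quantity $\R$. Stevenson defined it as the limit of an RG-invariant
effective exponent $\gamma(Q)$ and left its universality open. We show that it is not
universal, even in massless QCD at arbitrarily weak coupling. In units of $\omega^*$, the
fixed-point slope of the $\msbar$ $\beta$ function, one ratio of correlators has
$\gamma^*\to 264/107$ in the Banks-Zaks limit, and infinitely many others have
$\gamma^*\to0$. We then define a second invariant, $\omega(Q)$, whose infrared limit is
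exactly $\omega^*$ for all these quantities and for the familiar ones alike.
\end{quote}

\newpage

In a theory with one coupling and an infrared fixed point, all perturbative physical
quantities are widely expected to approach their infrared limits with a common power of the
energy. That expectation fails in QCD.

The reasoning behind it is simple. Let $\beta(a)=\mu\,da/d\mu$ vanish at $a^*$ with slope
$\omega^*$, so that $a^*-a\propto\mu^{\omega^*}$ as $\mu\to0$. A physical quantity
\begin{equation}
\R=a^P(1+r_1a+r_2a^2+\ldots),\qquad P>0,
\label{series}
\end{equation}
depends only on $a$ once we set $\mu=Q$, and so it should inherit the same power. However,
Ch\'yla \cite{Chyla} pointed out that the slope can depend on the renormalization scheme (RS).
Stevenson \cite{Stev} therefore introduced the RS invariant
\begin{equation}
\gamma(Q)\equiv Q\frac{d}{dQ}\ln|\R_{[2]}|=\beta'+\beta\,\frac{\R''}{\R'},
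\qquad \R_{[2]}\equiv Q\frac{d\R}{dQ},
\label{gam}
\end{equation}
whose infrared limit is the actual exponent $\gamma^*$. (Primes denote derivatives, here with
respect to $a$.) He noted that $\gamma^*$ equals the slope in any scheme where $\R'\neq0$ and
$\R''$ is finite at $a^*$, and he asked whether $\gamma^*$ is the same for all perturbative
physical quantities. The evidence has favoured universality. Grunberg \cite{GrunBZ} showed
that the Banks-Zaks (BZ) expansion \cite{BZ} of the slope has universal coefficients, and
universality has been the working view in the BZ region since then \cite{CS,GK,StevBZ}.

Here we answer the question in the negative, in the BZ region itself. Our examples are ratios
of two-point functions of local gauge-invariant operators, defined with no reference to the
fixed point. We then show that universality returns one derivative later, in the rate at which
$\gamma(Q)$ approaches $\gamma^*$.

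We work in QCD with $n_f$ massless flavours and use the $\msbar$ coupling $a=\alpha_s/\pi$ at
$\mu=Q$. With $a_0\equiv\frac{8}{321}(\frac{33}{2}-n_f)$ one has \cite{StevBZ}
\begin{equation}
\beta=-ba^2+Ba^3+O(a^4),\qquad b=\tfrac{107}{8}a_0,\qquad B=\tfrac{107}{8}+O(a_0).
\end{equation}
As usual $n_f$ is treated as continuous and $a_0$ as small. Call a function of $a$
{\it regular} if it is smooth on $0\le a\le2a_0$, and if it and each of its derivatives stay
bounded there as $a_0\to0$. Sums, products and derivatives of regular functions are regular.
So is $f/a$ when $f(0)=0$, and so is $1/f$ when $f(0)$ stays away from zero.

We make one assumption, the usual basis of the BZ expansion: the $\msbar$ $\beta$ function,
anomalous dimensions, and coefficient functions at $\mu=Q$ are regular, with their
Feynman-diagram expansions as Taylor series. The coefficients of those expansions are
polynomials in $n_f$, so the assumption holds automatically at any finite order. It implies
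that $\beta/a^2$ has just one zero in the interval, with
\begin{equation}
a^*=a_0+O(a_0^2),\qquad
\omega^*\equiv\beta'(a^*)=ba^*+O(a_0^3)=\tfrac{107}{8}a_0^2+O(a_0^3).
\label{fp}
\end{equation}

We shall need one elementary fact about the neighbourhood of $a^*$. The variable
\begin{equation}
w\equiv(a^*-a)\exp\int_{a^*}^{a}\left(\frac{\omega^*}{\beta(t)}-\frac{1}{t-a^*}\right)dt
\end{equation}
is a smooth coordinate there, with $a=a^*-w+O(w^2)$. It is Wegner's scaling field
\cite{Wegner}: it obeys $\beta w'=\omega^*w$, so that $w\propto Q^{\omega^*}$ exactly. Suppose
that $Q\,d\ln|F|/dQ=f(a)$, with $f$ smooth at $a^*$. Then $(f(a)-f(a^*))/w$ is smooth in $w$,
and integration gives
\begin{equation}
F=A\,Q^{f(a^*)}\left(1-\frac{f'(a^*)}{\omega^*}\,w+O(w^2)\right),\qquad A\neq0,
\label{lemma}
\end{equation}
where the bracket is a smooth function of $w$.

Now take a multiplicatively renormalized quark bilinear $O$, with
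$\mu\,dO/d\mu=-\Gamma(a)O$. Let $G(Q)$ be its two-point function at Euclidean separation
$|x|=1/Q$, divided by the free-field value. (Lorentz indices are all contracted with one null
vector $z$, which leaves a single tensor structure.) The RG equation gives
\begin{equation}
G(Q)=C(a(Q))\,\exp\left(2\int_\mu^Q\Gamma(a(q))\,\frac{dq}{q}\right),
\label{G}
\end{equation}
with $C$ regular and $C(0)=1$. The bilinear comes in a flavour-singlet (s) and a non-singlet
(ns) version. These differ only through diagrams in which the operator sits on a quark loop of
its own. Suppose that such diagrams first contribute at order $a^{P+1}$, with $P\ge1$:
\begin{equation}
\delta(a)\equiv\Gamma_{\rm s}-\Gamma_{\rm ns}=\delta_0\,a^{P+1}+O(a^{P+2}),\qquad
C_{\rm s}/C_{\rm ns}=1+O(a^{P+1}),
\label{delta}
\end{equation}
where $\delta_0$ has a non-zero limit as $a_0\to0$. We may take $\delta_0>0$, since otherwise
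we can exchange the two labels. Then
\begin{equation}
\eta(a)\equiv Q\frac{d}{dQ}\ln\frac{G_{\rm s}}{G_{\rm ns}}
=2\delta+\beta\left(\ln\frac{C_{\rm s}}{C_{\rm ns}}\right)'
=2\delta_0\,a^{P+1}e(a).
\label{eta}
\end{equation}
Here and below $e(a)$ stands for some regular function with $e(0)=1$.

Because $\eta/\beta$ is smooth at $a=0$, the ratio $G_{\rm s}/G_{\rm ns}$ has a finite,
non-zero limit at short distances. We can therefore form
\begin{equation}
X(Q)\equiv\frac{(G_{\rm s}/G_{\rm ns})(Q)}{(G_{\rm s}/G_{\rm ns})(\infty)}
=\exp\int_0^{a}\frac{\eta(t)}{\beta(t)}\,dt
=1-\frac{2\delta_0}{Pb}\,a^P+\ldots .
\label{X}
\end{equation}
The operator renormalization constants cancel in $X$, which is thus a physical quantity. Its
expansion contains only integer powers of $a$, and every coefficient is calculable from
Feynman diagrams. Hence
\begin{equation}
\R\equiv\frac{Pb}{2\delta_0}\,(1-X)
\label{R}
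\end{equation}
has precisely the form (\ref{series}). Since $\R_{[2]}\propto\eta X$, its effective exponent is
\begin{equation}
\gamma(Q)=\eta+(P+1)\frac{\beta}{a}+\beta\,\frac{e'}{e}.
\label{gamX}
\end{equation}
Setting $a=a^*$, and applying Eq.~(\ref{lemma}) to $X$, we obtain our first result:
\begin{equation}
\R^*=\frac{Pb}{2\delta_0},\qquad \R^*-\R\propto Q^{\gamma^*},\qquad
\gamma^*=2\,\delta(a^*).
\label{result1}
\end{equation}
These relations hold to all orders. The exponent is twice the difference between the scaling
dimensions of two operators at the fixed point, and it need not equal $\omega^*$.

The simplest case is the axial current. A quark loop carrying it must emit at least two
gluons, so $P=1$. The non-singlet current is conserved, while the singlet one obeys
$\mu^2dO/d\mu^2=[-6C_Fn_f(\alpha_s/4\pi)^2+\ldots]\,O$, with $C_F=4/3$
\cite{Kodaira,Larin}. Thus $\delta_0=n_f$, and the quantity (\ref{R}), which we call $\R_A$, has
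\begin{equation}
\R_A^*=\frac{b}{2n_f},\qquad
\frac{\gamma_A^*}{\omega^*}=\frac{264}{107}+O(a_0).
\label{axial}
\end{equation}
By contrast, a quantity of the form $a^Pe(a)$, such as $\R_{e^+e^-}$, has
$\gamma^*=\omega^*$ by Eq.~(\ref{gam}). So $\gamma^*$ is not universal. Nor is it always an
integer multiple of $\omega^*$, as it would be if $\R$ were analytic at $a^*$.

The exponent can also be far smaller than $\omega^*$. Take the twist-two operators
$\bar q\,(z\cdot\gamma)(z\cdot D)^{N-1}q$ of odd spin $N\ge3$. They are odd under charge
conjugation, so they have no gluonic partner of twist two, and a quark loop carrying one must
emit at least three gluons. Hence $P=2$. They do mix with total derivatives, but the Appendix
constructs a $G(Q)$ that obeys Eq.~(\ref{G}) with the ordinary forward anomalous dimension.

The singlet and non-singlet splitting functions in this channel first differ by
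$(\alpha_s/4\pi)^3P^{(2){\rm s}}_{\rm ns}(\xi)$, a term computed by Moch, Vermaseren and Vogt
\cite{MVV}. Converting from their evolution variable $\ln\mu^2$, we have
\begin{equation}
\delta_0=\frac{n_fs_N}{32},\qquad
n_fs_N\equiv-\int_0^1d\xi\,\xi^{N-1}P^{(2){\rm s}}_{\rm ns}(\xi),
\label{sN}
\end{equation}
where $s_N$ is independent of $n_f$. Their Eq.~(3.9), evaluated at $N=3$, gives
$s_3=\frac{205}{288}\cdot\frac{40}{9}=\frac{1025}{324}$. Each $N$ with $s_N\neq0$ yields a
quantity $\R_N$ with
\begin{equation}
\frac{\gamma_N^*}{\omega^*}=\frac{33}{428}\,|s_N|\,a_0+O(a_0^2).
\label{twist}
\end{equation}
For $N=3$ the leading term is $0.244\,a_0$, which is about $0.003$ at $n_f=16$. We show in
the Appendix that $s_N\to0$ as $N\to\infty$ and that infinitely many $s_N$ are non-zero. The
$|s_N|$ therefore take infinitely many values. It follows that, {\it for any $M$, the theory
has at least $M$ distinct exponents $\gamma_N^*$ below $\omega^*$ once $a_0$ is small enough.}

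No choice of scheme removes the effect. Let $\tilde a$ be any coupling with a finite fixed
point, at which its $\beta$ function has slope $\tilde\omega$. Then
$\ln|\tilde a^*-\tilde a|/\ln Q\to\tilde\omega$ as $Q\to0$. If $d\R/d\tilde a$ is bounded near
the fixed point, then $|\R^*-\R|\le{\rm const}\,|\tilde a^*-\tilde a|$, and so
$\tilde\omega\le\gamma^*$. If it has a non-zero limit, then $\tilde\omega=\gamma^*$.
Consequently there is no scheme in which the condition of Ref.~\cite{Stev} holds for even two
of $\R_{e^+e^-}$, $\R_A$ and $\R_3$. In $\msbar$ itself the last term of Eq.~(\ref{gam}) tends
to $\gamma^*-\omega^*$. For $\R_3$ it cancels almost the whole of the slope.

[It may help to see why this does not conflict with Ref.~\cite{GrunBZ}. Keep two loops in
$\beta$ and the leading term in $\eta$, and write $y=a/a^*$ and $\kappa=\gamma^*/\omega^*$.
Eq.~(\ref{X}) becomes
\begin{equation}
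X=(1-y)^\kappa\quad(P=1),\qquad\quad X=\left[(1-y)\exp y\right]^\kappa\quad(P=2).
\label{closed}
\end{equation}
The coefficients $r_i$ thus have poles in $b$, of an order that grows with $i$. The BZ
argument applies to the ``primary'' quantities of Ref.~\cite{StevBZ}, whose $r_i$ are
polynomials in $n_f$, and for them it is correct. Evolution factors like (\ref{X}) are
themselves familiar at high energies, from the singlet Ellis-Jaffe sum rule
\cite{Kodaira,LRV} and from the perturbative strange-quark asymmetry \cite{CFRV}. Our point
concerns their infrared behaviour.]

We now look for what is universal. Since $\gamma(Q)$ is a physical quantity, it has an
effective exponent of its own:
\begin{equation}
\omega(Q)\equiv Q\frac{d}{dQ}\ln\left|Q\frac{d\gamma}{dQ}\right| .
\label{omdef}
\end{equation}
This is built from $Q$ derivatives of $\R$ alone, so it is RS invariant at every $Q$.
(Kleinert \cite{Kleinert} has used repeated logarithmic derivatives in a similar spirit to
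extract the correction-to-scaling exponent of $\phi^4$ theory.) Writing $\gamma(Q)=g(a(Q))$,
we have
\begin{equation}
\omega(Q)=\beta'+\beta\,\frac{g''}{g'} .
\label{om}
\end{equation}
This has the same structure as Eq.~(\ref{gam}), so it might seem open to the same two
failures: $g$ could be singular at $a^*$, or $g'(a^*)$ could vanish. We take these in turn.

Call a quantity of the form (\ref{series}) {\it admissible} if it has a finite infrared limit
and its $g(a)$ is regular. The second condition holds whenever
\begin{equation}
\R_{[2]}={\rm const}\times a^k\,|\beta|^m\,e(a)\prod_iG_i^{\,p_i},
\label{class}
\end{equation}
where $k,m,p_i$ are fixed real numbers and the $G_i$ are finitely many correlators of the type
(\ref{G}). Indeed, in that case
\begin{equation}
g=k\,\frac{\beta}{a}+m\beta'+\beta\,\frac{e'}{e}
+\sum_ip_i\left(2\Gamma_i+\beta\,\frac{C_i'}{C_i}\right),
\end{equation}
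and every term is regular. The logarithmic derivative has removed the branch point. The class
(\ref{class}) contains all primary quantities $a^Pe(a)$, as well as $\R_A$ and the $\R_N$. It
also contains the truncated sum rule
$\R_\Theta\propto\int_{|x|<1/Q}d^4x\,x^4\langle\Theta(x)\Theta(0)\rangle$ for the trace of the
stress tensor \cite{Anselmi}. For that quantity $\R_{[2]}\propto(\beta/a)^2e(a)$, giving $P=1$
and the exponent $\gamma^*=2\omega^*$ familiar from $c$-functions.

The second failure is excluded by asymptotic freedom. Let $\R$ be any admissible quantity. At
small $a$, Eq.~(\ref{series}) gives $\R_{[2]}=-Pb\,a^{P+1}(1+\ldots)$, and therefore
\begin{equation}
g(0)=0,\qquad g'(0)=-(P+1)\,b .
\end{equation}
The function $h=ag'-2g$ then has $h(0)=0$, $h'(0)=(P+1)b$ and $h''=ag'''$. Taylor's formula for
$h(a^*)$ is the exact identity
\begin{equation}
a^*g'(a^*)=2\gamma^*+(P+1)\,ba^*+\int_0^{a^*}a\,(a^*-a)\,g'''(a)\,da ,
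\label{identity}
\end{equation}
where $\gamma^*=g(a^*)$. By Eq.~(\ref{lemma}), $\R_{[2]}\sim AQ^{\gamma^*}$ with $A\neq0$, so a
finite $\R^*$ requires $\gamma^*>0$. The integral is at most $Ka^{*3}/6$ in magnitude, where
$K$ is the maximum of $|g'''|$ on $[0,a^*]$. Hence $g'(a^*)>0$ whenever
\begin{equation}
K\le\frac{6(P+1)\,b}{a^{*2}} .
\label{criterion}
\end{equation}
As $a_0\to0$ the left side is bounded while the right side grows like $1/a_0$, so this
inequality is satisfied. The last term of Eq.~(\ref{om}) is then $O(w)$. We arrive at our main
result: {\it for every admissible quantity, once $a_0$ is small enough,}
\begin{equation}
\omega(Q)=\omega^*+O(Q^{\omega^*})\qquad{\it as}\ \ Q\to0,
\label{result2}
\end{equation}
{\it whatever the value of its $\gamma^*$.} The limit is exact, since weak coupling entered the
argument only to fix a sign. No amplitude had to be assumed non-zero.

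The result can also be stated in terms of $\R$ itself. Applying Eq.~(\ref{lemma}) to
$\R_{[2]}$ and integrating from $Q=0$ gives
\begin{equation}
\R^*-\R\propto Q^{\gamma^*}\left(1-\sigma w+O(w^2)\right),\qquad
\sigma=\frac{\gamma^*\,g'(a^*)}{\omega^*(\gamma^*+\omega^*)}>0,
\label{gap}
\end{equation}
where the bracket is again smooth in $w$. The leading power varies from one quantity to
another. The next power is always present, and it always lies exactly $\omega^*$ higher.

As a check, the closed forms (\ref{closed}) give
$g/\omega^*=\kappa y^{P+1}-(P+1)y(1-y)$, so that $a^*g'(a^*)=(P+1)(\gamma^*+\omega^*)$. This
agrees with Eq.~(\ref{identity}), whose integral is $0$ for $P=1$ and $\gamma^*$ for $P=2$.

The effective-charge (EC) language \cite{GrunEC} gives another view. Let $\tilde\R=F(\R)$,
where $\R$ is admissible and $F$ is smooth near $\R^*$ with $F'(\R^*)\neq0$. An example is the
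effective charge $\R^{1/P}$. Write $Q\,d\tilde\R/dQ=\beta_{\rm EC}(\tilde\R)$. As
Ref.~\cite{Stev} observes, the slope of this function at the fixed point is $\gamma^*$. We
show in the Appendix that, if $\nu\equiv\omega^*/\gamma^*$ is not an integer, $\beta_{\rm EC}$
also has a singular term $|\tilde\R^*-\tilde\R|^{1+\nu}$, which no choice of $F$ can remove.
The universal exponent is recorded in that singularity, and it is recovered from the RS
invariants
\begin{equation}
\omega_n(Q)\equiv(n-1)\,\beta_{\rm EC}'
+\beta_{\rm EC}\,\frac{\beta_{\rm EC}^{(n+1)}}{\beta_{\rm EC}^{(n)}}
\ \longrightarrow\ \omega^*\qquad(Q\to0,\ \ n>1+\nu).
\label{tower}
\end{equation}
Here $\omega_2$ is just the $\omega(Q)$ of $\tilde\R$. For $\R_A$ and $\R_\Theta$ we have
$\nu<1$, so $\omega(Q)\to\omega^*$ for every such function of them, admissible or not. For
nonlinear functions of the $\R_N$ a larger $n$ is in general needed.

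Some restriction on $\R$ is unavoidable. One can manufacture a quantity by solving
$Q\,d\R/dQ=(-b\R^2+B\R^3)\exp(\rho\R^2)$ for any real $\rho$. It has an expansion of the form
(\ref{series}), because its first two $\beta$-function coefficients are the correct ones. Yet
its $Q$ dependence is fixed by $b$, $B$, $\rho$ and one scale, so it carries no information
about the higher-loop terms in $\omega^*$. No formula involving a single $\R$ can therefore
work for all series (\ref{series}).

Two questions remain open. The error term in Eq.~(\ref{twist}) has not been bounded uniformly
in $N$. Thus we have shown that the $\gamma_N^*$ accumulate at zero at leading order, but not
that they do so exactly at fixed $n_f$. Also, a sum of terms with different anomalous
dimensions need not be admissible, and we have not classified such sums.

Our derivations neglect terms exponentially small in the coupling, and they say nothing about
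low $n_f$. They do not, however, depend on a fractional number of flavours. For $SU(N_c)$ with
$N_c$ large and $0<11N_c-2n_f\ll N_c$, the same arguments apply with $N_ca$ as the small
coupling. The ratio $264/107$ then becomes $66C_F/(7N_c+11C_F)$, which tends to $66/25$.

There is also a practical lesson. Truncating the $\msbar$ series for $\R_A$ or $\R_N$ gives a
polynomial in $a$, whose exponent is an integer multiple of $\omega^*$. That is the wrong
answer at every order. One should instead truncate the regular function $\eta(a)$ or $g(a)$
and then integrate.

\section*{Appendix}

We first construct $G(Q)$ for the twist-two operators. Fix an odd $N$ and a flavour channel,
singlet or flavour-diagonal non-singlet. The operators
\begin{equation}
O_k=(z\cdot\partial)^{N-k}\,
\bar q\,(z\cdot\gamma)\,(z\cdot\overset{\leftrightarrow}{D})^{k-1}q,
\qquad k=1,3,\ldots,N,
\end{equation}
close under renormalization. The mixing matrix $Z$ is triangular, since $O_k$ mixes only with
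the $O_l$ having $l\le k$. Its diagonal entries are the renormalization constants of forward
matrix elements \cite{BKM}. Lorentz invariance and $z^2=0$ give
\begin{equation}
\langle O_k(x)\,O_l(0)\rangle=\frac{(z\cdot x)^{2N}}{|x|^{4N+4}}\;M_{kl}(\mu|x|,a).
\end{equation}
Define
\begin{equation}
G(Q)\propto\frac{\det(M_{kl})_{k,l\le N}}{\det(M_{kl})_{k,l\le N-2}} .
\end{equation}
Under $M\to ZMZ^T$ each determinant is multiplied by the squares of the corresponding diagonal
entries of $Z$. Hence $G\to Z_{NN}^2G$, and Eq.~(\ref{G}) holds with the forward anomalous
dimension of spin $N$.

At $a=0$ a triangular change of basis turns the $O_k$ into derivatives of free conformal
primaries of distinct spins. In that basis $M$ is diagonal with non-zero entries. Both
determinants are therefore non-zero at $a=0$, so $C(a)$ is regular and can be normalized to
$C(0)=1$. With equal tree-level normalization, the singlet and non-singlet matrices $M$ differ
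only by diagrams with the two operators on separate quark loops. Colour conservation and
Furry's theorem require at least three gluons on each loop. Thus
$C_{\rm s}/C_{\rm ns}=1+O(a^3)$, as Eq.~(\ref{delta}) requires.

Next we establish the properties of $s_N$. The function $P^{(2){\rm s}}_{\rm ns}(\xi)$ is
continuous on $(0,1)$, grows like $\ln^4\xi$ as $\xi\to0$, and vanishes as $\xi\to1$
\cite{MVV,CFRV}. It is therefore integrable, and $s_N\to0$ by dominated convergence. Suppose
that $s_N$ vanished for every odd $N$ from some odd $N_0$ onwards. Then
$\xi^{N_0-1}P^{(2){\rm s}}_{\rm ns}(\xi)$ would be orthogonal to all polynomials in $\xi^2$.
Those are dense among the continuous functions on $[0,1]$, so $P^{(2){\rm s}}_{\rm ns}$ would
vanish identically, contradicting $s_3\neq0$.

Finally we derive Eq.~(\ref{tower}). Put $u=|\R^*-\R|$. By Eq.~(\ref{gap}), $u^\nu$ is $w$
times a smooth positive function of $w$, so it can replace $w$ as a smooth coordinate. The
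same equation gives $Q\,d\ln u/dQ=\gamma^*-\sigma\omega^*w+O(w^2)$. Since $\sigma\neq0$,
\begin{equation}
Q\frac{du}{dQ}=u\,\psi(u^\nu),\qquad\psi(0)=\gamma^*,\qquad\psi'(0)\neq0,
\end{equation}
with $\psi$ smooth. Now put $v=|\tilde\R^*-\tilde\R|$. Then $u=v\,\phi(v)$ with $\phi$ smooth
and positive, and $j(v)\equiv d\ln v/d\ln u$ is smooth with $j(0)=1$. Therefore
\begin{equation}
\Psi(v)\equiv Q\frac{dv}{dQ}=v\,j(v)\,\psi\big(v^\nu\phi(v)^\nu\big)
=\gamma^*v\,j(v)+v^{1+\nu}\chi(v,v^\nu),
\label{Psi}
\end{equation}
where $\chi$ is smooth in both arguments and $\chi(0,0)=\psi'(0)\phi(0)^\nu\neq0$. This
exhibits the singular term.

The $v$ derivative of $v^p\chi(v,v^\nu)$ is $v^{p-1}\chi_1(v,v^\nu)$, with $\chi_1$ smooth and
$\chi_1(0,0)=p\,\chi(0,0)$. Repeating this $n$ times gives
\begin{equation}
\Psi^{(n)}(v)=\chi(0,0)\,v^{1+\nu-n}\,\big(1+o(1)\big)\prod_{i=0}^{n-1}(1+\nu-i)\;+\;O(1),
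\end{equation}
where the $O(1)$ comes from the smooth first term of Eq.~(\ref{Psi}). For non-integer $\nu$
the product is non-zero, and for $n>1+\nu$ the singular term dominates. Hence
$\Psi\,\Psi^{(n+1)}/\Psi^{(n)}\to\gamma^*(1+\nu-n)$, while $\Psi'\to\gamma^*$. Replacing
$\beta_{\rm EC}(\tilde\R)$ by $\Psi(v)$ leaves $\omega_n$ unchanged, because the signs cancel.
So
\begin{equation}
\omega_n\to(n-1)\gamma^*+(1+\nu-n)\gamma^*=\nu\gamma^*=\omega^* .
\end{equation}

\end{document}
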